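\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\qed}{\hspace*{\fill}Q.E.D.\vskip12pt}
\newcommand{\PP}{{\bf P}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\Gr}[2]{{\bf G}(#1,#2)}
\newcommand{\Hom}{\mathop{\rm Hom}\nolimits}

\begin{document}

\title{A note on two polarizations on the Hilbert square
of a $K3$-surface of genus 8}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Hilbert square of a general $K3$ surface of genus 8 is both the
variety of sums of powers of one cubic fourfold and the variety of lines
on another. We give a short proof of the theorem of Iliev and Ranestad
that the two resulting polarizations are linearly independent. A linear
projection between two bundles of rank 4 shows that their difference is
an effective divisor supported on the diagonal, and the theorem follows
without the computation of any degree.
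\end{abstract}

Iliev and Ranestad distinguished the varieties of sums of powers of cubic
fourfolds from the varieties of lines by comparing two polarizations on a
single Hilbert square \cite{IR2}. In this note we reduce the comparison
to one determinant.

Let $S$ be a general complex $K3$ surface of genus $8$, and let
$X=Hilb_2S$. By \cite{IR1}, $X$ is the variety of sums of powers
$VSP(F,10)$ of the apolar cubic fourfold $F$ of $S$. By Beauville and
Donagi \cite{BD}, it is also the variety of lines on a Pfaffian cubic
fourfold $F'$. Each of these varieties lies in a Grassmannian, and we
write $L_{vsp}$ and $L_{lines}$ for the two Pl\"ucker polarizations on
$X$. The argument in \cite{IR2} finds their degrees on a rational curve,
by means of a Cremona transformation, rational scrolls and polars in a
quadric bundle, and then appeals to the primitivity of $L_{lines}$. We
use only the definitions of the two embeddings to prove the same

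\bigskip\noindent
{\bf Theorem.} The classes of $L_{vsp}$ and $L_{lines}$ in
$H^2(X,{\bf Q})$ are linearly independent.

\bigskip\noindent
At the end of the note we read off the two classes themselves, which the
proof of the theorem does not need. The local Torelli theorem then gives,
as in \cite{IR2}, the

\bigskip\noindent
{\bf Corollary.} The pairs $(X,L_{vsp})$ and $(X,L_{lines})$ lie in
different components of the moduli space of polarized hyperk\"ahler
manifolds. In the deformation space of $X$ their deformations form two
smooth hypersurfaces, which meet transversally along the locus of Hilbert
squares of $K3$ surfaces of genus $8$.

\bigskip\noindent
{\bf Proof of the theorem}. Let $\Delta\subset X$ be the diagonal, i.e.\
the divisor of nonreduced subschemes. We show below that
$L_{vsp}-L_{lines}$ is the class of an effective divisor $D$ whose
support is $\Delta$.

This is enough. Take a smooth curve $H\subset S$ and a point $p\in S$
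outside it. The pairs $\{p,x\}$ with $x\in H$ form a complete curve in
$X$ disjoint from $D$, so the two polarizations have the same positive
degree on this curve. A relation $aL_{vsp}+bL_{lines}=0$ therefore has
$a+b=0$, and reads $a[D]=0$. A nonzero effective divisor on a projective
manifold has nonzero class, so $a=b=0$.

\bigskip\noindent
To find $D$ we set up the two embeddings. We have
$S=\PP(A)\cap\Gr 2V$, where $V\cong{\bf C}^6$ and $A\subset\wedge^2V$ is
a general subspace of dimension $9$ \cite{Mu}. The surface $S$ contains
no lines and no conics: this is an open condition, and it holds when the
Picard group is generated by the hyperplane class, of degree $14$.

A subscheme $z\in X$ spans a line $\PP(N_z)\subset\PP(A)$, and the spaces
$N_z$ form a bundle $N$ of rank $2$ on $X$. The affine tangent space to
the Grassmannian at $e_1\wedge e_2$ is $e_1\wedge V+e_2\wedge V$. So for
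suitable $e_1,\dots,e_4\in V$,
\begin{equation}\label{N}
N_z=\begin{cases}
\langle e_1\wedge e_2,\ e_3\wedge e_4\rangle
   &\text{if } z\notin\Delta,\\
\langle e_1\wedge e_2,\ e_1\wedge e_3+e_2\wedge e_4\rangle
   &\text{if } z\in\Delta.
\end{cases}
\end{equation}
The $e_i$ span a space $U_z$ of dimension $4$, since otherwise every
element of $N_z$ would be decomposable and $S$ would contain a line. For
general $\omega\in N_z$ the square $\omega\wedge\omega$ spans
$\wedge^4U_z$. Hence $U_z$ depends only on $z$, and by taking for
$\omega$ a local section of $N$ we see that the $U_z$ form a subbundle
$U$ of $V\otimes{\cal O}_X$.

The wedge product is a nondegenerate symmetric form on the
$6$-dimensional space $\wedge^2U_z$, with values in $\wedge^4U_z$. Put
$$
P_z=\{\omega\in\wedge^2U_z\mid\omega\wedge N_z=0\},\qquad
K_z=(A+\wedge^2U_z)/A\ \subset\ \wedge^2V/A.
$$
The $P_z$ form a bundle $P$ of rank $4$, the orthogonal of $N$ in
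$\wedge^2U$.

\bigskip\noindent
{\bf Lemma}. $A\cap\wedge^2U_z=N_z$ for every $z\in X$. Hence the $K_z$
form a subbundle $K\cong\wedge^2U/N$ of rank $4$ in
$(\wedge^2V/A)\otimes{\cal O}_X$.

\medskip\noindent
{\bf Proof}. The intersection contains $N_z$. If it were larger, then
$\PP(A)$ would contain a plane of $\PP(\wedge^2U_z)$. Such a plane either
lies in the quadric $\Gr 2{U_z}$ or meets it in a conic, so $S$ would
contain a line or a conic. \qed

\noindent
In this notation the identifications that define the polarizations are
the following.
\begin{itemize}
\item The isomorphism $X\to VSP(F,10)\subset\Gr 4{\wedge^2V}$ sends $z$
to $P_z$ (\cite{IR1}, Theorem 3.7 and Proposition 3.11, where our $V$ is
written $V^*$).
\item The cubic $F'$ is the locus of degenerate $2$-forms in
$\PP(A^\perp)\subset\PP(\wedge^2V^*)$. The isomorphism from $X$ to its
variety of lines sends $z$ to the pencil of forms in $A^\perp$ that
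vanish on $U_z$ \cite{BD}.
\end{itemize}
This pencil is the annihilator of $K_z$ in $A^\perp=(\wedge^2V/A)^*$, and
passing to annihilators preserves the Pl\"ucker polarization. Therefore
$$
L_{vsp}=\det P^*,\qquad L_{lines}=\det K^*.
$$

\bigskip\noindent
{\bf Lemma}. Let $\pi:P\to K$ be the bundle map given by reduction modulo
$A$. Then $\pi_z$ is an isomorphism if and only if $z\notin\Delta$.

\medskip\noindent
{\bf Proof}. Both bundles have rank $4$. By the previous lemma the kernel
of $\pi_z$ is $P_z\cap A=P_z\cap N_z$, which is the radical of the wedge
product restricted to $N_z$. In the bases (\ref{N}), and with respect to
$e_1\wedge e_2\wedge e_3\wedge e_4$, this restriction has the matrix
$$
\begin{pmatrix}0&1\\1&0\end{pmatrix}\quad\text{if } z\notin\Delta,
\qquad\qquad
\begin{pmatrix}0&0\\0&-2\end{pmatrix}\quad\text{if } z\in\Delta.
$$
The first is invertible and the second is not. \qed

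\noindent
Thus $\det\pi$ is a section of $\det P^*\otimes\det K$ that vanishes
exactly on $\Delta$. Its divisor $D$ has class $L_{vsp}-L_{lines}$, and
the theorem is proved. \qed

\bigskip\noindent
For the corollary we recall from \cite{B} that
$H^2(X,\ZZ)=H^2(S,\ZZ)\oplus\ZZ\delta$, where $2\delta=[\Delta]$. The sum
is orthogonal for the Beauville--Bogomolov form $q$, which is the
intersection form on the first summand and has $q(\delta)=-2$. The curve
$C_p=\PP(T_pS)$ of subschemes supported at $p$ has degree $0$ on the
first summand, and $\delta\cdot C_p=-1$. Let $h\in H^2(S,\ZZ)$ be the
hyperplane class, so $q(h)=14$.

\bigskip\noindent
{\bf Lemma}. $L_{vsp}=2h-3\delta$ and $L_{lines}=2h-5\delta$.

\medskip\noindent
{\bf Proof}. Write $V_x\subset V$ for the $2$-space of a point $x\in S$.
Pullback by the map $S\setminus\{p\}\to X$, $x\mapsto\{p,x\}$, is the
projection onto $H^2(S,\ZZ)$. Along this map
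$K_{\{p,x\}}\cong P_{\{p,x\}}=V_p\wedge V_x\cong V_p\otimes V_x$, so both
polarizations project to $2h$.

Now let $z\in C_p$ be given by a tangent vector
$t\in T_pS\subset\Hom(V_p,V/V_p)$. Then $N_z/\wedge^2V_p$ is the line
spanned by $t$, and $U_z/V_p=t(V_p)$ has dimension $2$. So on $C_p$
$$
N/\wedge^2V_p\cong{\cal O}(-1),\qquad
U/V_p\cong V_p\otimes{\cal O}(-1).
$$
The bundles $N$, $U$ and $\wedge^2U$ thus have degrees $-1$, $-2$ and
$-6$. It follows that $K\cong\wedge^2U/N$ has degree $-5$, and that
$P\cong K^*\otimes\wedge^4U$ has degree $5-8=-3$. This gives the
coefficients of $\delta$. \qed

\noindent
{\bf Proof of the corollary}. The two classes are primitive, with
$q(L_{vsp})=38$ and $q(L_{lines})=6$. These numbers are invariant under
deformation, which proves the first assertion.

By the local Torelli theorem (\cite{B}; see also \cite{H}, Section 1),
the deformation space of $X$ is a smooth germ of dimension $21$ with
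tangent space $\Hom(H^{2,0},H^{1,1})$. A nontrivial line bundle $L$
deforms exactly over a smooth hypersurface, whose tangent space consists
of the maps with image $q$-orthogonal to $L$. By the theorem, the tangent
spaces for $L_{vsp}$ and $L_{lines}$ are distinct. So the two
hypersurfaces meet transversally, in a smooth germ of dimension $19$. The
Hilbert squares of the deformations of $(S,h)$ lie in this germ, because
$h$ and $\delta$ remain algebraic on them. Their periods are those of the
surfaces and vary in dimension $19$, so they fill the germ. \qed

\noindent
That the two deformation families are the ones obtained by varying the
cubics $F$ and $F'$ is taken in \cite{IR2} from \cite{IR1} and \cite{BD}.
We have neither used nor reproved this.

\bigskip\noindent
{\bf Acknowledgement.} The theorem, the transversality in the corollary,
the curve $C_p$ and the degrees $3$ and $5$ are due to Iliev and Ranestad
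\cite{IR2}, and the description of $P_z$ by polarity is from \cite{IR1}.
The class $2h-5\delta$ and the map $z\mapsto U_z$ go back to \cite{BD};
for a recent study of this map see \cite{RRS}. The value
$q(L_{vsp})=38$ appears in Mongardi's thesis \cite{Mo}, with a proof
credited to Iliev, Ranestad and van Geemen. The relation
$L_{vsp}-L_{lines}=[\Delta]$ is therefore implicit in earlier work. What
this note adds is the use of the projection $\pi$, which exhibits the
difference as a divisor on the diagonal before either class is known.

\end{document}
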